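\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\taub}{{\bar\tau}}
\newcommand{\ti}{{t_i}}
\newcommand{\tip}{{t_{i+1}}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\A}[1]{\textbf{\textup{(#1)}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
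\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of the strong approximation rates\\ for BSDEs in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euler scheme, with step $h$, of a backward SDE stopped when a
possibly degenerate diffusion leaves a cylindrical domain. Bouchard and Menozzi
proved that its strong error is $O(h^{\frac14-\eps})$, and
$O(h^{\frac12-\eps})$ up to the earlier of the true and the discrete exit times.
We give a short proof of both bounds. It rests on one quadratic barrier and on
one inequality for $Z$, obtained by adding a small drift to the Brownian motion.
It uses no PDE theory, no derivative of the flow and no regularization, and it
does not require the boundary to be piecewise smooth.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$, with augmented filtration
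$(\Fc_t)_{t\le T}$. Given an open set $\Oc\subset\R^d$ and a point $X_0\in\Oc$,
consider the system
\begin{equation}\label{fbsde}
\begin{aligned}
X_t&=X_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,
\qquad \tau:=\inf\{t:X_t\notin\Oc\}\wedge T,\\
Y_t&=g(\tau,X_\tau)+\int_t^T\one_{s<\tau}f(X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s .
\end{aligned}
\end{equation}
It is the probabilistic form of a semilinear Cauchy--Dirichlet problem on
$[0,T)\times\Oc$ for the operator
$\Lc:=\partial_t+b\cdot D+\frac12\mathrm{Tr}[\sigma\sigma^*D^2]$.

Let $h:=T/n$, $\pi:=\{t_i=ih,\ i\le n\}$, $\phi(t):=\max\{s\in\pi:s\le t\}$ and
$\Delta W_i:=W_\tip-W_\ti$. The forward component and its exit time are
discretized by
\[
\bar X_t=X_0+\int_0^tb(\bar X_{\phi(s)})\,ds+\int_0^t\sigma(\bar X_{\phi(s)})\,dW_s,
\qquad \taub:=\inf\{t\in\pi:\bar X_t\notin\Oc\}\wedge T .
\]
The backward scheme starts from $\bar Y_T:=g(\taub,\bar X_\taub)$ and reads
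\begin{equation}\label{scheme}
\bar Y_\ti=\E_\ti[\bar Y_\tip]+\one_{\ti<\taub}\,h\,f(\bar X_\ti,\bar Y_\ti,\bar Z_\ti),
\qquad \bar Z_\ti=h^{-1}\E_\ti[\bar Y_\tip\Delta W_i],
\end{equation}
where $\E_t:=\E[\,\cdot\,|\Fc_t]$. Its error up to a stopping time $\theta\le T$
is measured by
\[
\Err(h)_\theta^2:=\max_{i<n}\E\Big[\sup_{t\in[\ti,\tip]}\one_{t\le\theta}|Y_t-\bar Y_\ti|^2\Big]
+\E\int_0^\theta|Z_t-\bar Z_{\phi(t)}|^2dt .
\]
The main theorem of Bouchard and Menozzi \cite{BM} gives
$\Err(h)_T=O(h^{\frac14-\eps})$ and
$\Err(h)_{\tau\wedge\taub}=O(h^{\frac12-\eps})$ without uniform ellipticity. Our
aim is a simpler proof of that theorem.

As in the case $\Oc=\R^d$, treated in \cite{BT,MZ,Zh}, the central quantity is
\[
\Rc(Z):=\E\int_0^T|Z_t-\hat Z_{\phi(t)}|^2dt,
\qquad \hat Z_\ti:=h^{-1}\E_\ti\int_\ti^\tip Z_s\,ds .
\]
In \cite{BM}, the value function is identified as a viscosity solution, and its
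slope at the boundary is bounded by means of barriers. Parabolic regularity
theory then yields a representation of its gradient for smooth, uniformly
elliptic data. This representation controls $\Rc(Z)$, and two approximation steps
remove the extra assumptions. The error $\tau-\taub$ requires a separate analysis.
Bouchard, Geiss and Gobet \cite{BGG} later obtained the sharp order $h^{\frac12}$
for $\E|\tau-\taub|$, but did not revisit the regularity of the BSDE. Seifried and
W\"urschmidt \cite{SW} allow unbounded horizons, for drivers that do not depend on
$z$. We know of no other proof of the theorem of \cite{BM}.

We bound $\Rc(Z)$ by duality. If $W$ is given a small adapted drift $\zeta$, then
$Y_0$ does not change, by Girsanov's theorem. The backward equation acquires the
term $\int\zeta\cdot Z\,ds$, whereas $X$ only feels the \emph{primitive}
$\int_0^\cdot\sigma(X)\zeta\,ds$. The first is therefore controlled by the second
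(Proposition \ref{prop:key}). For $\zeta=Z-\hat Z_\phi$, the first is essentially
$\Rc(Z)$. The second is essentially $\sqrt{h\Rc(Z)}$, because $\zeta$ is centered
on each interval of the grid. The domain enters only through a barrier, which is
a polynomial of degree two. The same barrier controls $\tau-\taub$, since up to
time $\taub$ the \emph{true} process $X$ stays close to $\Oc$.

Several of the tools are borrowed. Perturbing $W$ by an adapted drift goes back to
Bismut \cite{Bi}. It is also part of Krylov's quasiderivative method for
degenerate Dirichlet problems, see \cite{DTW,Zhou}, and difference quotients of
BSDEs along Cameron--Martin shifts are studied in \cite{MPR}. To our knowledge,
the use of an oscillating drift to bound $\Rc(Z)$ is new. Barriers built on an
exterior ball \cite[Chapter 14]{GT} and test functions for mean exit times
\cite[Chapter 3]{Fr} are classical, and both appear in \cite{BM}.
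Section \ref{sec:scheme} adapts the stability argument of \cite{BT,Zh}. It also
linearizes the scheme in $z$, as \cite{BM} does, but with discrete weights of the
kind used in \cite{CR}.

Section \ref{sec:not} lists the assumptions and the textbook facts that we use.
Section \ref{sec:main} states three estimates and deduces the theorem from them.
They concern the scheme, the exit time and the regularity of $(Y,Z)$, and are
proved in Sections \ref{sec:scheme}, \ref{sec:exit} and \ref{sec:reg} respectively.

\section{Notations and assumptions}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $B(x,r)$
for open balls. A constant $L\ge1$ is fixed. The letter $C$ denotes a constant
that depends only on $L,T,d,|X_0|$ and on its subscripts. The letter $\xi$ denotes
a nonnegative random variable such that $\E[\xi^p]\le C_p$ for all $p\ge1$. Both
may change from line to line. The parameter $\eps\in(0,\frac12)$ is arbitrary, so
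we freely rename exponents such as $(1-\eps)^2$ as $1-\eps$. H\"older's inequality,
applied to $\xi U=(\xi U^\eps)U^{1-\eps}$, gives
\begin{equation}\label{holder}
\E[\xi U]\le C_\eps\,\E[U]^{1-\eps}\qquad\text{whenever }0\le U\le\xi .
\end{equation}

\subsection{The equation and its Euler scheme}

Throughout the paper we assume:

\medskip\noindent
\A{HL}: The functions $b,\sigma,f,g$ are $L$-Lipschitz. Moreover $|b(x)|$,
$|\sigma(x)|$, $|f(x,0,0)|$ and $|g(t,x)|$ are at most $L(1+|x|)$.
\medskip

For $Lh<1$, the scheme \eqref{scheme} has a unique solution, and it has finite
moments of all orders. We suppose that $14L^2h\le1$. This discards finitely many
values of $n$, which has no effect on the rates.

We use the usual estimates for Lipschitz SDEs \cite[Chapter 7]{Pa}. For $p\ge2$,
\begin{gather}
\E_t\Big[\sup_{s\ge t}|X_s|^p\Big]\le C_p(1+|X_t|^p),\qquad
\E_\ti\Big[\sup_{s\ge\ti}|\bar X_s|^p\Big]\le C_p(1+|\bar X_\ti|^p),\label{mom}\\
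\E\Big[\sup_{s\le T}|X_s-\bar X_s|^p\Big]
+\max_{i<n}\E\Big[\sup_{s\in[\ti,\tip]}|X_s-X_\ti|^p\Big]\le C_p\,h^{p/2}.\label{euler}
\end{gather}
From the theory of Lipschitz BSDEs \cite[Section 2]{EPQ}, we use the comparison
theorem, the existence of a unique solution with
$\E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt]<\infty$, and the a priori bound
\begin{equation}\label{apriori}
|Y_t|\le C(1+|X_{t\wedge\tau}|).
\end{equation}
After time $\tau$, one has $Y=g(\tau,X_\tau)$ and $Z=0$.

The forward error is summarized by the random variable
\[
\rho:=h+\sup_{|t-s|\le h}|X_t-\bar X_s| .
\]
Bounding a maximum over the $n$ intervals by a sum, we get
$\E[\rho^p]\le C_ph^{p/2-1}$ from \eqref{euler}. Taking $p$ large gives
\begin{equation}\label{rho}
\E[\rho^2]\le C_\eps h^{1-\eps}.
\end{equation}
Finally, we set $\tau_+:=\min\{t\in\pi:t\ge\tau\}$ and $\vt:=\tau_+\wedge\taub$.

\begin{Remark}
The following pathwise bounds hold:
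\begin{equation}\label{geom}
\dist(X_t,\Oc)\le\rho\ \text{ for }t\le\tau\vee\taub,\qquad
\dist(X_\vt,\partial\Oc)\le2\rho\ \text{ on }\{\vt<T\}.
\end{equation}
Indeed, $X_t\in\bar\Oc$ for $t\le\tau$, and every $t\le\taub$ is within $h$ of a
grid point at which $\bar X\in\Oc$. This proves the first bound. If $\vt<\tau$,
then $\vt=\taub<T$, and the segment from $X_\vt\in\Oc$ to $\bar X_\vt\notin\Oc$
meets $\partial\Oc$. If $\tau\le\vt<T$, then $X_\tau\in\partial\Oc$ and
$\vt-\tau\le h$, so that $|X_\vt-X_\tau|\le2\rho$.
\end{Remark}

\subsection{Conditions at the boundary}

\noindent
\A{Hg}: The function $g$ is $C^{1,2}$ on $[0,T]\times\R^d$, and $\partial_tg$,
$Dg$, $D^2g$ are bounded by $L$.

\medskip\noindent
\A{B}: $\partial\Oc\subset\bar B(0,L)$, and for each $x_0\in\partial\Oc$ there is
a unit vector $\nu$ such that
\[
B(x_0-\nu/L,\,1/L)\cap\Oc=\emptyset\qquad\text{and}\qquad|\sigma(x_0)^*\nu|^2\ge1/L .
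\]

\begin{Remark}\label{rem:hyp}
The hypotheses of \cite{BM} are \A{HL}, \A{Hg} and the three conditions below.
\begin{itemize}
\item[\A{D1}] $\Oc$ is a finite intersection of $C^2$ domains whose boundaries lie
in $\bar B(0,L)$.
\item[\A{D2}] Each boundary point is touched by an exterior ball with radius in
$[1/L,L]$, and is the vertex of an interior cone of fixed size.
\item[\A{C}] $\sigma\sigma^*\ge L^{-1}I_d$ at the points of $\bar\Oc$ within
distance $1/L$ of the corners. At the other boundary points, the inner unit normal
$\nu$ satisfies $|\sigma^*\nu|^2\ge1/L$.
\end{itemize}
These imply \A{B}. Take for $\nu$ the direction from the center of the exterior
ball to $x_0$, and shrink the ball to radius $1/L$. Near the corners, every unit
vector satisfies $|\sigma(x_0)^*\nu|^2\ge1/L$. Elsewhere the ball is tangent to
$\partial\Oc$, so $\nu$ is the inner normal.
\end{Remark}

\section{Main results}\label{sec:main}

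We begin with two estimates on the scheme, which hold for any open set $\Oc$.

\begin{Proposition}\label{prop:scheme}
Assume \A{HL} and \A{Hg}. Let $\theta$ be a stopping time with values in $\pi$.

\noindent\textup{(i)} If $|Z|\le\xi$, $dt\otimes d\PP$-a.e., then
\[
\Err(h)_\theta^2\le C\Big(h+\Rc(Z)+\E|Y_\theta-\bar Y_\theta|^2
+\E\big[\xi\,|\tau\wedge\theta-\taub\wedge\theta|\big]\Big).
\]
\textup{(ii)} If $\theta\le\taub$, then
$|\bar Y_\theta-g(\theta,\bar X_\theta)|
\le C_\eps(1+|\bar X_\theta|^2)\,\E_\theta[\taub-\theta]^{1-\eps}$.
\end{Proposition}

The exit time error is of the same order as the forward error.

\begin{Theorem}\label{thm:exit}
Under \A{HL} and \A{B}, we have $\E_\vt[\tau\vee\taub-\vt]\le C\,\E_\vt[\rho]$.
In particular, $\E|\tau-\taub|\le C_\eps h^{\frac12-\eps}$.
\end{Theorem}

The third statement contains the regularity of $(Y,Z)$ that we need.

\begin{Theorem}\label{thm:reg}
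Under \A{HL}, \A{Hg} and \A{B},
\begin{align}
|Y_t-g(t,X_t)|&\le C\dist(X_t,\partial\Oc)\quad\text{for all $t\le\tau$, a.s.},\label{regY}\\
|Z_t|&\le C(1+|X_t|)\qquad dt\otimes d\PP\text{-a.e.},\label{boundZ}\\
\Rc(Z)&\le C_\eps h^{1-\eps}.\label{regZ}
\end{align}
\end{Theorem}

Together they yield the following result. By Remark \ref{rem:hyp}, it contains the
main theorem of \cite{BM}.

\begin{Theorem}\label{thm:main}
Under \A{HL}, \A{Hg} and \A{B}, for every $\eps\in(0,\frac12)$,
\[
\Err(h)^2_{\tau_+\wedge\taub}\le C_\eps h^{1-\eps}
\qquad\text{and}\qquad
\Err(h)^2_T\le C_\eps h^{\frac12-\eps}.
\]
\end{Theorem}

\begin{proof}
By \eqref{boundZ}, Proposition \ref{prop:scheme}(i) applies. By \eqref{regZ}, only
its last two terms remain to be estimated.

1. Take $\theta=\vt$. Then $|\tau\wedge\vt-\taub\wedge\vt|\le h$. Moreover
$|Y_\vt-g(\vt,\bar X_\vt)|\le C\rho$. On $\{\vt<\tau\}$, this follows from
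\eqref{regY} and \eqref{geom}. On $\{\vt\ge\tau\}$, it holds because
$Y_\vt=g(\tau,X_\tau)$ and $\vt-\tau\le h$. Proposition \ref{prop:scheme}(ii) and
Theorem \ref{thm:exit} then give
\[
|Y_\vt-\bar Y_\vt|\le C\rho+C_\eps\,\xi\,\E_\vt[\rho]^{1-\eps}.
\]
By the inequalities of H\"older and Jensen,
$\E|Y_\vt-\bar Y_\vt|^2\le C\E[\rho^2]+C_\eps\E[\rho^2]^{1-\eps}$. We conclude with
\eqref{rho}.

2. Take $\theta=T$. We have
$|Y_T-\bar Y_T|\le L(|\tau-\taub|+|X_\tau-X_\taub|+\rho)$, and It\^o's isometry
gives $\E|X_\tau-X_\taub|^2\le\E[\xi|\tau-\taub|]$. The two terms are therefore at
most $C\E[\rho^2]+\E[\xi|\tau-\taub|]$. We conclude with \eqref{rho},
\eqref{holder} and Theorem \ref{thm:exit}.
\end{proof}

\begin{Remark}
Suppose that $\tau$ can be simulated and replaces $\taub$ in the scheme. Since
$\one_{\ti<\tau}=\one_{\ti<\tau_+}$, the proof of Proposition \ref{prop:scheme}(i)
applies with $\tau_+$ in place of $\taub$, and now $|Y_T-\bar Y_T|\le L\rho$. Hence
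$\Err(h)_T^2\le C_\eps h^{1-\eps}$ in this case.
\end{Remark}

\begin{Remark}
Under their smoothness assumptions on the domain, \cite{BM} obtain \eqref{regZ}
with $\eps=0$, and \cite{BGG} obtain the bound on $\E|\tau-\taub|$ with $\eps=0$.
Theorem \ref{thm:main} needs neither refinement, and we do not prove them.
\end{Remark}

\section{Error of the Euler scheme: proof of Proposition \ref{prop:scheme}}\label{sec:scheme}

\noindent\textbf{Proof of (i).}
By \eqref{apriori} and the bound on $Z$, we have $|f(X,Y,Z)|\le\xi$. Doob's
inequality then gives
\begin{equation}\label{incY}
\max_{i<n}\E\Big[\sup_{t\in[\ti,\tip]}|Y_t-Y_\ti|^2\Big]\le Ch .
\end{equation}
Set $y_i:=Y_\ti-\bar Y_\ti$, $z_i:=\hat Z_\ti-\bar Z_\ti$ and
$m_i:=y_i-\E_\ti[y_{i+1}]$. Subtracting \eqref{scheme} from \eqref{fbsde} shows
that $|m_i|\le Lh(|y_i|+|z_i|)+\E_\ti\int_\ti^\tip r_s\,ds$, where
\[
r_s:=\xi\,|\one_{s<\tau}-\one_{s<\taub}|
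+L\big(|X_s-\bar X_{\phi(s)}|+|Y_s-Y_{\phi(s)}|+|Z_s-\hat Z_{\phi(s)}|\big).
\]
By Young's inequality,
\[
2|y_im_i|\le7L^2h\,y_i^2+\frac h4|z_i|^2+\E_\ti\int_\ti^\tip r_s^2\,ds .
\]
Next, It\^o's isometry gives
$hz_i=\E_\ti[(y_{i+1}+\int_\ti^\tip\one_{s<\tau}f(X_s,Y_s,Z_s)ds)\Delta W_i]$. The
components of $\Delta W_i/\sqrt h$ are centered and orthonormal given $\Fc_\ti$, so
Bessel's inequality yields
\[
h|z_i|^2\le2\Var(y_{i+1}\,|\,\Fc_\ti)+h^2\,\E_\ti[\xi].
\]
Since $y_i^2\le\E_\ti[y_{i+1}]^2+2y_im_i$, the last two displays imply
\[
(1-7L^2h)\,y_i^2+\frac h4|z_i|^2
\le\E_\ti\Big[y_{i+1}^2+\int_\ti^\tip(r_s^2+h\xi)\,ds\Big].
\]
We use this inequality on $\{\ti<\theta\}\in\Fc_\ti$, take expectations, and apply
the discrete Gronwall lemma:
\[
\max_{i\le n}\E|Y_{\ti\wedge\theta}-\bar Y_{\ti\wedge\theta}|^2
+\E\int_0^\theta|\hat Z_{\phi(s)}-\bar Z_{\phi(s)}|^2ds
\le C\Big(\E|Y_\theta-\bar Y_\theta|^2+h+\E\int_0^\theta r_s^2\,ds\Big).
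\]
By \eqref{incY}, $\Err(h)_\theta^2$ is at most twice the left-hand side plus
$Ch+2\Rc(Z)$. By \eqref{euler} and \eqref{incY}, the last term on the right is at
most $C(h+\Rc(Z))+\E[\xi|\tau\wedge\theta-\taub\wedge\theta|]$. \qed

\medskip\noindent\textbf{Proof of (ii).}
Set $G_i:=g(\ti\wedge\taub,\bar X_{\ti\wedge\taub})$ and $U_i:=|\bar Y_\ti-G_i|$.
Then $U_i=0$ on $\{\ti\ge\taub\}$. Write
$f(\bar X_\ti,\bar Y_\ti,\bar Z_\ti)=f(\bar X_\ti,\bar Y_\ti,0)+\beta_i\cdot\bar Z_\ti$,
where $\beta_i$ is $\Fc_\ti$-measurable and $|\beta_i|\le L$. With
$q_i:=1+\beta_i\cdot\Delta W_i$, the scheme becomes
\[
\bar Y_\ti=\E_\ti[q_i\bar Y_\tip]+hf(\bar X_\ti,\bar Y_\ti,0)
\qquad\text{on }\{\ti<\taub\}.
\]
On this event, Taylor's formula and \A{Hg} give
\[
|G_{i+1}-G_i-Dg(\ti,\bar X_\ti)\cdot\sigma(\bar X_\ti)\Delta W_i|
\le C(1+|\bar X_\ti|^2)(h+|\Delta W_i|^2),
\]
whence $|\E_\ti[q_iG_{i+1}]-G_i|\le Ch(1+|\bar X_\ti|^2)$. Also
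$|f(\bar X_\ti,\bar Y_\ti,0)|\le LU_i+C(1+|\bar X_\ti|)$ there. Therefore
\[
(1-Lh)\,U_i\le\E_\ti\big[|q_i|U_{i+1}\big]+Ch(1+|\bar X_\ti|^2)\one_{\ti<\taub}.
\]
Iterating, and using $U_n=0$, we obtain
\[
U_i\le C\,\E_\ti\big[M_i\,(\taub-\ti)^+\big],\qquad
M_i:=\max_{i\le j\le n}\,(1+|\bar X_{t_j}|^2)\prod_{i\le k<j}|q_k| .
\]
The products $\prod_{i\le k<j}q_k$ form a martingale in $j$, and
$\E_{t_k}[q_k^p]\le1+C_ph$ for even $p$. By Doob's inequality and \eqref{mom},
$\E_\ti[M_i^p]\le C_p(1+|\bar X_\ti|^2)^p$ for all $p\ge1$. Since $\taub\le T$, the
conditional H\"older inequality gives the claim on each event $\{\theta=\ti\}$. \qed

\section{Error on the exit time: proof of Theorem \ref{thm:exit}}\label{sec:exit}

We first construct the barrier, which will serve again in Section \ref{sec:bdry}.

\begin{Lemma}\label{lem:barrier}
Assume \A{HL} and \A{B}. There is $\eta\in(0,1]$, depending only on $L$, with the
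following property. For each $x_0\in\partial\Oc$, there is a quadratic polynomial
$w$ such that, on $\bar B(x_0,\eta)$,
\[
\Lc w+L|w|+L|\sigma^*Dw|\le-1,\qquad
|x-x_0|^2-2\dist(x,\Oc)\le w(x)\le C|x-x_0| .
\]
\end{Lemma}

\begin{proof}
Let $\nu$ be given by \A{B}. Write $z:=x-x_0$ and $s:=\nu\cdot z$, and set
\[
w(x):=s-\gamma s^2+(L+1)|z|^2,
\]
where $\gamma\ge1$ is chosen below. Let $|z|\le\eta:=\gamma^{-1}\wedge\frac12L^{-3/2}$.
Then $|\gamma s|\le1$, so that $|w|\le(L+3)|z|$ and $|Dw|\le2L+5$. Moreover
$|\sigma(x)^*\nu|\ge L^{-1/2}-L\eta\ge\frac12L^{-1/2}$. Since
$\Lc w=b\cdot Dw+(L+1)|\sigma|^2-\gamma|\sigma^*\nu|^2$, we get
\[
\Lc w+L|w|+L|\sigma^*Dw|\le C_0-\gamma/(4L),
\]
where $C_0$ depends only on $L$. We take $\gamma:=4L(C_0+1)$.

For the lower bound, let $e:=\dist(x,\Oc)$. The point $x_0-\nu/L$ is at distance at
least $1/L$ from $\Oc$, so $|z+\nu/L|\ge(1/L-e)^+$. Squaring gives
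$|z|^2+2s/L\ge-2e/L$, that is, $s\ge-\frac L2|z|^2-e$. As $0\le1-\gamma s\le2$, it
follows that $s(1-\gamma s)\ge-L|z|^2-2e$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:exit}.}
Fix $x_0\in\partial\Oc$ and its barrier $w$. On $\{|X_\vt-x_0|<\eta\}$, let
\[
\kappa:=\inf\{t\ge\vt:|X_t-x_0|\ge\eta\}\wedge(\tau\vee\taub).
\]
By It\^o's formula, $\E_\vt[w(X_\kappa)+\kappa-\vt]\le w(X_\vt)\le C|X_\vt-x_0|$. By
\eqref{geom}, $w(X_\kappa)\ge\eta^2\one_{\kappa<\tau\vee\taub}-2\rho$. Hence
\[
\E_\vt[\tau\vee\taub-\vt]\le\E_\vt[\kappa-\vt+T\one_{\kappa<\tau\vee\taub}]
\le C\big(|X_\vt-x_0|+\E_\vt[\rho]\big).
\]
The resulting bound also holds on $\{|X_\vt-x_0|\ge\eta\}$, provided $C\ge T/\eta$.
We take the infimum over $x_0$ in a countable dense subset of $\partial\Oc$ and use
\eqref{geom} again. This proves the first claim on $\{\vt<T\}$, and it is trivial on
$\{\vt=T\}$. The second claim follows from $|\tau-\taub|\le\tau\vee\taub-\vt+h$ and
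\eqref{rho}. \qed

\section{Regularity of the BSDE: proof of Theorem \ref{thm:reg}}\label{sec:reg}

In this section, \A{HL}, \A{Hg} and \A{B} are in force.

\subsection{Behavior at the boundary: proof of \eqref{regY}}\label{sec:bdry}

Fix $t$, a point $x_0\in\partial\Oc$ and its barrier $w$. Let $\psi:=g+Kw$ for a
constant $K>0$. On $[0,T]\times\bar B(x_0,\eta)$, Lemma \ref{lem:barrier} gives
\[
\Lc\psi+f(\cdot,\psi,\sigma^*D\psi)\le\Lc g+f(\cdot,g,\sigma^*Dg)-K\le C-K .
\]
On the event $\{t\le\tau,\ |X_t-x_0|<\eta\}$, let
$\kappa:=\inf\{s\ge t:|X_s-x_0|\ge\eta\}\wedge\tau$. By \eqref{apriori}, and because
$X_\kappa\in\bar\Oc$,
\[
|Y_\kappa-g(\kappa,X_\kappa)|\le C\one_{\kappa<\tau}\le C\eta^{-2}w(X_\kappa).
\]
Choose $K:=C\eta^{-2}$, with $C$ the larger of these two constants. By It\^o's
formula, $\psi(\cdot,X)$ is then a supersolution of the BSDE on $[t,\kappa]$, and it
dominates $Y$ at time $\kappa$. The comparison theorem gives $Y_t\le\psi(t,X_t)$. In
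the same way, $Y_t\ge(g-Kw)(t,X_t)$. Thus
\[
|Y_t-g(t,X_t)|\le C|X_t-x_0| .
\]
On $\{t\le\tau,\ |X_t-x_0|\ge\eta\}$, this bound follows from \eqref{apriori} and
$|x_0|\le L$. It now suffices to let $t$ and $x_0$ range over countable dense sets
and to use the continuity of the paths. \qed

\subsection{Perturbation of the Brownian motion by a drift}

Let $\Gc_t$ be the set of processes $\Gamma$ on $[t,T]$ that solve
\[
d\Gamma_s=\Gamma_s(\alpha_s\,ds+\beta_s\cdot dW_s),\qquad\Gamma_t=1,
\]
for some progressive $\alpha$ and $\beta$ bounded by $L+1$. Write
$\overline\Gamma:=\sup_s\Gamma_s$ and $\underline\Gamma:=\inf_s\Gamma_s$. Both
$\Gamma$ and $1/\Gamma$ solve linear equations with bounded coefficients. Hence,
uniformly over $\Gc_t$,
\begin{equation}\label{gamma}
\E_t\big[\overline\Gamma^{\,p}+\underline\Gamma^{-p}\big]\le C_p\quad(p\ge1),
\qquad\E|\Gamma_s-\Gamma_{s'}|^4\le C|s-s'|^2 .
\end{equation}
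The next inequality takes the place of the gradient representation of \cite{BM}.

\begin{Proposition}\label{prop:key}
For every $t\le T$ and every bounded progressive $\R^d$-valued process $\zeta$,
\begin{equation}\label{key}
\essinf_{\Gamma\in\Gc_t}\E_t\int_t^T\Gamma_s\,\zeta_s\cdot Z_s\,ds\le C\,S_t(\zeta),
\qquad
S_t(\zeta)^2:=\E_t\Big[\sup_{s\ge t}\Big|\int_t^s\sigma(X_u)\zeta_u\,du\Big|^2\Big].
\end{equation}
The constant $C$ does not depend on $\zeta$.
\end{Proposition}

\begin{proof}
Since $Z=0$ after $\tau$, we may work on $\{t<\tau\}$. Take $\lambda>0$ such that
$\lambda|\zeta|\le1$. By Girsanov's theorem,
\[
W^\lambda:=W-\lambda\int_0^\cdot\one_{s\ge t}\,\zeta_s\,ds
\]
is a Brownian motion under a measure $\Q\sim\PP$, and both densities have moments
of all orders. Let $(X^\lambda,\tau^\lambda,Y^\lambda,Z^\lambda)$ solve
\eqref{fbsde} under $\Q$, with $W^\lambda$ in place of $W$. This solution is the
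same non-anticipating functional of $W^\lambda$ as $(X,\tau,Y,Z)$ is of $W$. It
therefore satisfies \eqref{regY}. Write $\delta X:=X-X^\lambda$, and define
$\delta Y$ and $\delta Z$ likewise. As $W^\lambda=W$ on $[0,t]$, we also have
\[
\delta X_t=0,\qquad\delta Y_t=0,\qquad\theta:=\tau\wedge\tau^\lambda>t .
\]

1. \emph{The forward equation.} With $\delta b:=b(X)-b(X^\lambda)$ and
$\delta\sigma:=\sigma(X)-\sigma(X^\lambda)$,
\[
d\,\delta X_s=(\delta b_s-\lambda\,\delta\sigma_s\zeta_s)\,ds+\delta\sigma_s\,dW_s
+\lambda\,\sigma(X_s)\zeta_s\,ds .
\]
The first two coefficients are bounded by $2L|\delta X_s|$. Doob's inequality and
Gronwall's lemma give
\begin{equation}\label{dX}
\E_t\Big[\sup_{s\ge t}|\delta X_s|^2\Big]\le C\lambda^2S_t(\zeta)^2 .
\end{equation}

2. \emph{The value at time $\theta$.} We claim that
$|\delta Y_\theta|\le C|\delta X_\theta|$. If $\theta=T$, this is the Lipschitz
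continuity of $g$. If $\theta<T$, one of the points $X_\theta$, $X^\lambda_\theta$
lies on $\partial\Oc$, so both are within $|\delta X_\theta|$ of $\partial\Oc$. The
claim then follows from \eqref{regY}, applied to both solutions.

3. \emph{The backward equation.} By \A{HL}, we can write
\[
f(X,Y,Z)-f(X^\lambda,Y^\lambda,Z^\lambda)=r+\alpha\,\delta Y+\beta\cdot\delta Z,
\]
with progressive processes satisfying $|r|\le L|\delta X|$ and
$|\alpha|,|\beta|\le L$. On $[t,\theta]$,
\[
d\,\delta Y_s=\big(\lambda\zeta_s\cdot Z_s-r_s-\alpha_s\delta Y_s
-(\beta_s+\lambda\zeta_s)\cdot\delta Z_s\big)ds+\delta Z_s\cdot dW_s .
\]
Let $\Gamma\in\Gc_t$ have coefficients $\alpha$ and $\beta+\lambda\zeta$. The drift
of $\Gamma\delta Y$ is then $\Gamma(\lambda\zeta\cdot Z-r)$. Its local martingale
part is a martingale by the Burkholder--Davis--Gundy inequality: the two solutions
are square integrable under $\PP$ and $\Q$ respectively, while $\overline\Gamma$ and
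the densities have all moments. Since $\delta Y_t=0$, Step 2, \eqref{gamma} and
\eqref{dX} yield
\[
\lambda\,\E_t\int_t^\theta\Gamma_s\,\zeta_s\cdot Z_s\,ds
=\E_t\Big[\Gamma_\theta\,\delta Y_\theta+\int_t^\theta\Gamma_sr_s\,ds\Big]
\le C\,\E_t\Big[\overline\Gamma\sup_{s\ge t}|\delta X_s|\Big]\le C\lambda S_t(\zeta).
\]

4. \emph{The limit $\lambda\to0$.} By Step 3 and the Cauchy--Schwarz inequality,
the left-hand side of \eqref{key} is at most
\[
C\,S_t(\zeta)+C\|\zeta\|_\infty\,
\E_t\Big[\int_t^T\one_{\tau^\lambda\le s<\tau}|Z_s|^2ds\Big]^{1/2}.
\]
On $\{s<\tau\}$, the path of $X$ on $[0,s]$ is at a positive distance from
$\Oc^c$. Hence \eqref{dX} shows that $\one_{\tau^\lambda\le s<\tau}\to0$ in
probability, for each $s$. By dominated convergence, the second term tends to $0$
in $L^2$.
\end{proof}

\subsection{Two choices of drift: proof of \eqref{boundZ} and \eqref{regZ}}

\noindent\textbf{Proof of \eqref{boundZ}.}
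For $t<T$ and $k$ large, take $\zeta:=\one_{[t,t+1/k]}Z/|Z|$, with $0/0:=0$. Then
$S_t(\zeta)\le C(1+|X_t|)/k$ by \eqref{mom}. Set $J_k:=k\int_t^{t+1/k}|Z_s|ds$. For
every $\Gamma\in\Gc_t$,
\[
\E_t\big[J_k^{1/2}\big]^2\le\E_t[\underline\Gamma^{-1}]\,\E_t[\underline\Gamma J_k]
\le Ck\,\E_t\int_t^T\Gamma_s\,\zeta_s\cdot Z_s\,ds .
\]
Thus \eqref{key} gives $\E_t[J_k^{1/2}]^2\le C(1+|X_t|)$. By Lebesgue's
differentiation theorem and Fubini's theorem, for almost every $t$ we have
$J_k\to|Z_t|$ a.s. The conditional Fatou lemma concludes the proof. \qed

\medskip\noindent\textbf{Proof of \eqref{regZ}.}
Take $t=0$ and $\zeta:=Z-\hat Z_\phi$. By \eqref{boundZ} and \eqref{mom},
$|Z|+|\hat Z_\phi|\le\xi$. Hence \eqref{key} holds for this $\zeta$: apply it to
$\zeta\one_{|\zeta|\le k}$ and let $k\to\infty$, the convergence being uniform in
$\Gamma$ by \eqref{gamma}. By definition of $\hat Z$,
\begin{equation}\label{centered}
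\E_\ti\int_\ti^\tip\zeta_s\,ds=0,\qquad i<n .
\end{equation}
Set
\[
V:=\int_0^T|\zeta_s|^2ds,\qquad
\xi_0:=1+\sup_{s\le T}|\sigma(X_s)|^2+\frac1h\int_0^T|X_s-X_{\phi(s)}|^2ds,\qquad
N:=\E[\xi_0V].
\]
We have $V+\xi_0\le\xi$ by \eqref{mom} and \eqref{euler}, and
$\Rc(Z)=\E[V]\le N<\infty$.

1. \emph{The right-hand side of \eqref{key}.} Split $\int_0^s\sigma(X_u)\zeta_u\,du$ as
\[
\int_0^s\big(\sigma(X_u)-\sigma(X_{\phi(u)})\big)\zeta_u\,du
+\sigma(X_{\phi(s)})\int_{\phi(s)}^s\zeta_u\,du
+\sum_{i:\,\tip\le s}\sigma(X_\ti)\int_\ti^\tip\zeta_u\,du .
\]
By the Cauchy--Schwarz inequality, the squares of the first two terms are at most
$Ch\xi_0V$. The third is a discrete martingale by \eqref{centered}, and the sum of
its squared increments is at most $h\xi_0V$. Doob's inequality gives
$S_0(\zeta)^2\le ChN$.

2. \emph{The left-hand side of \eqref{key}.} We have
$\zeta\cdot Z=|\zeta|^2+\zeta\cdot\hat Z_\phi$. For $\Gamma\in\Gc_0$, it follows from
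\eqref{centered}, \eqref{gamma} and the Cauchy--Schwarz inequality that
\[
\Big|\E\int_0^T\Gamma_s\,\zeta_s\cdot\hat Z_{\phi(s)}\,ds\Big|
=\Big|\E\int_0^T(\Gamma_s-\Gamma_{\phi(s)})\,\zeta_s\cdot\hat Z_{\phi(s)}\,ds\Big|
\le C\sqrt{h\,\E[V]} .
\]

3. By Steps 1 and 2, \eqref{key} implies
$\inf_{\Gamma\in\Gc_0}\E[\underline\Gamma V]\le C\sqrt{hN}$. On the other hand,
\eqref{holder} and \eqref{gamma} give, uniformly in $\Gamma$,
\[
N=\E\big[(\xi_0/\underline\Gamma)\;\underline\Gamma V\big]
\le C_\eps\,\E[\underline\Gamma V]^{1-\eps}.
\]
Therefore $N\le C_\eps(hN)^{(1-\eps)/2}$. Since $N$ is finite, we obtain
$\Rc(Z)\le N\le C_\eps h^{(1-\eps)/(1+\eps)}$, which is \eqref{regZ} after renaming
$\eps$. \qed

\end{document}
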